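\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Which Local Bandwidths Are Possible?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig and Klotz model variable bandwidth by the spectral subspaces of an elliptic operator. The local Nyquist rate of such a space is the diagonal $k(x,x)$ of its reproducing kernel. We solve the inverse problem of prescribing this diagonal by the choice of a potential.

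Let $d\le 6$ and $\inf\rho>0$. Then $\rho$ is the Nyquist density of an operator $-\dv(M\nabla)+q$ on $\R^d$ with bounded $q$ if and only if $\rho$ and $\dv(M\nabla\rho)$ are bounded. An eigenspace at the band edge, if there is one, may be counted with fractional weight. No smallness, periodicity or slow variation is assumed. For $d\le2$ the potential is unique up to a constant.

The existence theorem also covers decaying densities with cusps. It thereby solves the non-interacting ensemble $v$-representability problem of density functional theory for all densities on $\R^3$ with Lipschitz logarithm. The proof interprets the reproducing kernel as a perturbed harmonic map into a sphere.
\end{abstract}

\maketitle

\section{Introduction}

The functions in $L^2(\R)$ with frequencies in $[-b,b]$ have $b/\pi$ degrees of freedom per unit length. This number, the Nyquist rate, can be read off the reproducing kernel $k$ of the space, because $k(x,x)=b/\pi$. In practice the relation is used backwards: the sampling rate is given, and the space is chosen to fit.

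Gr\"ochenig and Klotz \cite{GK} defined the functions of variable bandwidth as the elements of the Paley--Wiener space
\[
PW_{[0,\Omega]}(A_p)=c_{[0,\Omega]}(A_p)L^2(\R),\qquad A_pf=-(pf')',
\]
where $c_\Lambda$ is the indicator function of $\Lambda$. In such a space the Nyquist rate is replaced by the function $k(x,x)$. Its integral over a set $E$ is the trace of the operator of concentration on $E$, and density theorems in the style of Landau \cite{La} compare sampling sets with the measure $k(x,x)\,dx$, see \cite{FGHKR,GK2}. Heuristically $k(x,x)$ equals $\pi^{-1}(\Omega/p(x))^{1/2}$. In \cite{GK} this is proved for averages over long intervals when $p$ is eventually constant. The exact function $k(x,x)$ depends on $p$ in a nonlinear and nonlocal way.

The outlook of \cite{GK} names the reverse direction as the final aim of the theory: the bandwidth should be adapted to a given sampling density (item (f)). It also asks what local bandwidth means in several variables (item (e)). Both items lead to the following question.

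\begin{center}
Which functions $\rho$ are of the form $\rho(x)=k(x,x)$?
\end{center}

We keep the second order part of the operator fixed and adjust a potential. Throughout, all functions are real-valued, and $M$ is a Lipschitz function on $\R^d$ whose values are symmetric matrices with $\theta I\le M\le\theta^{-1}I$ for some $\theta>0$. We set
\[
A_M=-\dv(M\nabla),\qquad H=A_M+q .
\]
A \emph{potential} is a bounded function or, more generally, a distribution $q=\dv b+q_0$ with $b$ and $q_0$ bounded. The larger class contains the Coulomb potential in $\R^3$.

\begin{defn}\label{def}
A \emph{band limiter} for $H$ at level $\Omega$ is a self-adjoint operator $\gamma$ with
\[
c_{(-\infty,\Omega)}(H)\le\gamma\le c_{(-\infty,\Omega]}(H).
\]
A function $\rho$ is a \emph{Nyquist density} of $H$ at level $\Omega$ if some band limiter has a continuous kernel $k$ with $k(x,x)=\rho(x)$ for all $x$.
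\end{defn}

If $\Omega$ is not an eigenvalue of $H$, then $\gamma$ is the orthogonal projection onto the Paley--Wiener space $PW_{(-\infty,\Omega]}(H)$, and $k$ is its reproducing kernel. Otherwise $\gamma$ may give fractional weight to the eigenspace at the band edge. This freedom is needed, for instance when $\int\rho$ is finite and not an integer.

Our main result says that every reasonable density occurs.

\begin{thm}[Existence]\label{thm:ex}
Let $1\le d\le6$ and $\Omega\in\R$. Let $\rho>0$ be a bounded function on $\R^d$ such that $\log\rho$ is Lipschitz. Then there is a bounded, H\"older continuous function $W\ge0$ such that $\rho$ is a Nyquist density of $A_M+q$ at level $\Omega$, where
\begin{equation}\label{eq:q}
q=\Omega-\frac{A_M\sqrt\rho}{\sqrt\rho}-W .
\end{equation}
The norm $\|W\|_{C^{1/2}(\R^d)}$ is bounded in terms of $d$, $\theta$, $\sup\rho$ and the Lipschitz constants of $M$ and $\log\rho$. If $M$ and $\rho$ are smooth, then $W$ can be chosen smooth. If they are invariant under a lattice, then $W$ and the band limiter can be chosen invariant.
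\end{thm}

For densities that are bounded below we obtain a characterization.

\begin{cor}\label{cor:char}
Let $d\le6$ and let $\rho$ be continuous with $\inf\rho>0$. Then $\rho$ is a Nyquist density of $A_M+q$ at level $\Omega$ for some $q\in L^\infty(\R^d)$ if and only if $\rho\in H^1_{\rm loc}\cap L^\infty$ and $A_M\rho\in L^\infty$.
\end{cor}

For example, let $\Omega>0$ and let $M$ have two bounded derivatives. The corollary applies to
\[
\rho(x)=(2\pi)^{-d}\,\bigl|\{\xi\in\R^d: M(x)\xi\cdot\xi\le\Omega\}\bigr| .
\]
For $d=1$ and $M=p$ this is $\pi^{-1}(\Omega/p(x))^{1/2}$. So a bounded correction of order zero turns the heuristic value of the local bandwidth into an identity at every point, however fast $p$ oscillates.

The band edge plays a small role in the basic cases. For $d=1$ and bounded $q$ the eigenvalues are simple, so $\rho$ differs from the diagonal of the kernel of $PW_{(-\infty,\Omega]}(H)$ by at most $1$ in $L^1(\R)$. If $M=I$ and $q$ is bounded and periodic, there are no eigenvalues \cite{Ku}, and the two functions are equal.

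Our second result shows that the density determines the space.

\begin{thm}[Uniqueness]\label{thm:un}
Let a bounded function $\rho>0$ be a Nyquist density at level $\Omega$ of both $A_M+q_1$ and $A_M+q_2$, with band limiters $\gamma_1$ and $\gamma_2$. Assume that $q_1-q_2\in L^\infty$ and that one of the following holds:
\begin{enumerate}
\item[(i)] $d\le2$;
\item[(ii)] $\rho\in L^1(\R^d)$;
\item[(iii)] $M$, $q_1$, $q_2$, $\gamma_1$, $\gamma_2$ are invariant under a lattice of full rank.
\end{enumerate}
Then $q_1-q_2$ is constant. Moreover $\gamma_1=\gamma_2$, unless $\Omega$ is a multiple eigenvalue of $A_M+q_1$.
\end{thm}

On the line, then, each function $\rho$ with $\inf\rho>0$ and $\rho,\rho''\in L^\infty$ belongs to exactly one band limiter of an operator $A_p+q$ with bounded $q$. The local bandwidth is a free parameter and a complete invariant.

The same question has a long history in quantum chemistry. The Kohn--Sham method \cite{KSh} assumes that a given electron density is the ground state density of non-interacting fermions in some potential. To decide which densities have this property is the \emph{$v$-representability problem}, see \cite{Li,LLS}.

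\begin{cor}\label{cor:ks}
Let $d\le6$ and let $\rho>0$ be a function on $\R^d$ with $\int\rho=N<\infty$ and $\log\rho$ Lipschitz. There is a bounded, H\"older continuous $W\ge0$ such that $\rho$ is the density of a minimizer of
\[
\tr\Bigl(-\Delta+\frac{\Delta\sqrt\rho}{\sqrt\rho}-W\Bigr)\gamma
\qquad\text{subject to}\quad 0\le\gamma\le I,\quad \tr\gamma=N .
\]
\end{cor}

Thus $\rho$ is non-interacting ensemble $v$-representable. The corollary applies, for instance, to finite sums $\rho(x)=\sum_j c_je^{-a_j|x-R_j|}$ on $\R^3$ with $a_j,c_j>0$. For these the potential is a sum of Coulomb potentials centered at the $R_j$ and a bounded function, so it lies in Lieb's class $L^{3/2}+L^\infty$. In this language, Theorems \ref{thm:ex} and \ref{thm:un} treat systems with infinitely many particles as well.

\medskip

\textbf{Methods.} If the kernel has the prescribed diagonal, then $k(x,y)=\sqrt{\rho(x)\rho(y)}\,\langle u(x),u(y)\rangle$ for a map $u$ into the unit sphere of a Hilbert space. The eigenvalue equation becomes the harmonic map equation with lower order terms, and $W$ is essentially $|\nabla u|^2$. The task is to bound this gradient uniformly in the size of the system.

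We first show that an upper bound for $\rho$ forces a lower bound for the spectrum of $H$. If the gradient were large, rescaling would therefore produce a nonconstant harmonic map $v$ on $\R^d$ with $-\Delta-|\nabla v|^2\ge0$. For $d\le6$ there is no such map. With this estimate we solve a regularized problem on tori by a continuity argument and then let the tori grow. Uniqueness follows from an identity for Hilbert--Schmidt norms in which the unknown potentials cancel.

\medskip

\textbf{Related work.}

1. \emph{Variable bandwidth.} The averages of $k(x,x)$ were computed for eventually constant $p$ in \cite{GK}, for piecewise constant $p$ in \cite{CGK}, and for slowly oscillating symbols on $\R^d$ in \cite{GK2}. Under localization assumptions on the kernel they give necessary density conditions \cite{FGHKR}, and there are frames and Riesz sequences of nearly critical density, see \cite{BvV}. These papers treat the direct problem.

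2. \emph{Representability.} Not every density of finite kinetic energy comes from a potential in the usual classes \cite{EE}. Positive results are known on lattices \cite{CCR}, in an approximate sense \cite{Li,Ga}, and on the one-dimensional torus with distributional potentials \cite{Su,Co}. We know of no earlier exact result under an explicit regularity condition in dimension $d\ge2$ for general $N$, or for infinite systems in the continuum. Case (ii) of Theorem \ref{thm:un} is a version of the Hohenberg--Kohn theorem \cite{HK}. The function $W$ is known in physics as the Pauli potential, and formula \eqref{eq:pauli} below is well known there, see \cite{LO}.

3. \emph{Harmonic maps.} The dimension six goes back to Schoen and Uhlenbeck \cite{SU}. Karpukhin and Stern \cite{KS} used the condition $-\Delta-|\nabla v|^2\ge0$ in eigenvalue optimization to obtain regularity independently of the dimension of the target sphere, see also \cite{Vi}. We borrow this idea. The Liouville theorem that we need (Lemma \ref{lem:liou}) is of the type found in these papers, and we include a direct proof.

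\medskip

\textbf{Organization.} Section \ref{sec:back} collects standard facts. In Section \ref{sec:basic} we derive the necessary conditions and deduce the two corollaries. Section \ref{sec:toy} treats an explicitly solvable version of the inverse problem, in which a grid on the line is prescribed. Theorem \ref{thm:un} is proved in Section \ref{sec:un} and Theorem \ref{thm:ex} in Section \ref{sec:ex}. The proof of the main estimate is postponed to Section \ref{sec:est}.

\section{Some facts about second order operators}\label{sec:back}

For a function $g$ with values in a real Hilbert space we write
$|\nabla g|_M^2=\sum_{i,j}M_{ij}\langle\partial_ig,\partial_jg\rangle$.
For $q=\dv b+q_0$, the operator $H=A_M+q$ is defined by the closed, semibounded form
\[
h(f,g)=\int \bigl(M\nabla f\cdot\nabla g-b\cdot\nabla(fg)+q_0fg\bigr)\,dx,\qquad f,g\in H^1(\R^d).
\]
We abbreviate $h(f)=h(f,f)$. For $\phi$ in the domain of $H$ and a bounded Lipschitz function $\zeta$, the product rule gives the localization formula
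\begin{equation}\label{eq:ims}
h(\zeta\phi)=\langle H\phi,\zeta^2\phi\rangle+\int|\nabla\zeta|_M^2\,\phi^2\,dx .
\end{equation}

Let $\log\rho$ be Lipschitz. On $L^2(\rho\,dx)$ consider
\[
\cL g=-\rho^{-1}\dv(\rho M\nabla g),
\]
defined by the form $\int|\nabla g|_M^2\,\rho\,dx$ on $\{g: g,\nabla g\in L^2(\rho\,dx)\}$. The unitary map $g\mapsto f=\sqrt\rho\,g$ takes this domain onto $H^1(\R^d)$, and the form becomes $\int|\nabla f-\beta f|_M^2\,dx$ with $\beta=\frac12\nabla\log\rho$. Hence $\cL$ is unitarily equivalent to $A_M+q_\rho$, where
\begin{equation}\label{eq:qrho}
q_\rho=\dv(M\beta)+M\beta\cdot\beta
=-\frac{A_M\sqrt\rho}{\sqrt\rho}
=-\frac{A_M\rho}{2\rho}-\frac{|\nabla\rho|_M^2}{4\rho^2}.
\end{equation}
A kernel $K(x,y)$ with respect to $\rho\,dx$ corresponds to the kernel $\sqrt{\rho(x)\rho(y)}\,K(x,y)$ with respect to $dx$. Formula \eqref{eq:ims} also holds for $\cL-W$ with bounded $W$, with $\rho\,dx$ in place of $dx$.

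We use the following interior estimate \cite[Ch.~8]{GT}. If $a$ is a uniformly elliptic Lipschitz matrix function and $g$ is a weak solution of $-\dv(a\nabla g)=F$ in the ball $B_2$, then
\begin{equation}\label{eq:sch}
\|g\|_{C^{1,1/2}(B_1)}\le C\bigl(\|g\|_{L^\infty(B_2)}+\|F\|_{L^\infty(B_2)}\bigr).
\end{equation}
The estimate remains true for Hilbert space valued $g$, with a constant independent of the dimension of the target. To see this, apply it to $\langle g,\xi\rangle$ and take the supremum over all unit vectors $\xi$. The same remark applies to the higher Schauder estimates. For $\cL$ we use \eqref{eq:sch} near $x_0$ with $a=\rho M/\rho(x_0)$, so no lower bound for $\rho$ enters.

\section{Basic properties of Nyquist densities}\label{sec:basic}

A band limiter is the sum of $c_{(-\infty,\Omega)}(H)$ and a positive contraction of $\ker(H-\Omega)$. In particular it commutes with $H$, and
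\begin{equation}\label{eq:Hg}
(H-\Omega)\gamma=-(H-\Omega)_-,
\end{equation}
where $\lambda_\pm=\max(\pm\lambda,0)$. If $\gamma$ has a continuous kernel with diagonal $\rho$, then Mercer's theorem gives $\tr(\zeta\gamma\zeta)=\int\zeta^2\rho$ for $\zeta\in C_c(\R^d)$. Therefore, for every orthonormal basis $(e_j)$,
\begin{equation}\label{eq:mercer}
\sum_j(\gamma^{1/2}e_j)^2=\rho\quad\text{a.e.}
\end{equation}

\begin{prop}\label{prop:nec}
If $q\in L^\infty$, then every band limiter for $A_M+q$ has a continuous kernel. Its diagonal $\rho$ satisfies $\rho,\nabla\rho,A_M\rho\in L^\infty$.
\end{prop}

\begin{proof}
The operator $e^{-H}$ is bounded from $L^2$ to $L^\infty$ \cite{Da}, and $H$ is bounded on $PW_{(-\infty,\Omega]}(H)$. Thus $\|f\|_\infty+\|Hf\|_\infty\le C\|f\|_2$ on this space, and \eqref{eq:sch} gives $\|f\|_{C^{1,1/2}}\le C\|f\|_2$.

Define $\Phi:\R^d\to L^2(\R^d)$ by $\langle\Phi(x),g\rangle=(\gamma^{1/2}g)(x)$. Then $\Phi$ is bounded in $C^{1,1/2}$, and $\langle\Phi(x),\Phi(y)\rangle$ is the kernel of $\gamma$. With the bounded operator $S=Hc_{(-\infty,\Omega]}(H)$ we have $A_M\Phi=S\Phi-q\Phi$. Hence $\rho=|\Phi|^2$ satisfies
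\[
\tfrac12A_M\rho=\langle S\Phi,\Phi\rangle-q\rho-|\nabla\Phi|_M^2\in L^\infty. \qedhere
\]
\end{proof}

The corollaries now follow from Theorem \ref{thm:ex}.

\begin{proof}[Proof of Corollary \ref{cor:char}]
Necessity is Proposition \ref{prop:nec}. Conversely, if $\rho$ and $A_M\rho$ are bounded, then $\nabla\rho$ is bounded by \eqref{eq:sch}. Since $\inf\rho>0$, the function $\log\rho$ is Lipschitz and $q_\rho$ is bounded by \eqref{eq:qrho}. So the potential \eqref{eq:q} is bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ks}]
An integrable function with Lipschitz logarithm is bounded. Apply Theorem \ref{thm:ex} with $M=I$ and $\Omega=0$. By \eqref{eq:mercer} the band limiter $\gamma$ has trace $N$. By \eqref{eq:Hg}, every competitor $\gamma'$ satisfies $\tr H\gamma'\ge-\tr H_-=\tr H\gamma$.
\end{proof}

\section{A toy example}\label{sec:toy}

On the line one can prescribe the sampling points themselves, and no potential is needed. Let $(x_j)_{j\in\Z}$ be any strictly increasing sequence with $x_j\to\pm\infty$ as $j\to\pm\infty$, and let $\Omega>0$. Set
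\[
\ell_j=x_{j+1}-x_j,\qquad w_j=\frac{\ell_{j-1}+\ell_j}2,\qquad
p=\frac{\Omega\,\ell_j^2}{\pi^2}\ \text{ on }(x_j,x_{j+1}).
\]
Define $A_p$ by the form $\int p\,(f')^2$ on its maximal domain.

\begin{thm}\label{thm:toy}
Let $k$ be the reproducing kernel of $PW_{[0,\Omega)}(A_p)$. The functions $\sqrt{w_j}\,k(x_j,\cdot)$ form an orthonormal basis of this space. In particular $k(x_j,x_j)=1/w_j$, and every $f$ in the space satisfies
\[
f=\sum_jw_jf(x_j)\,k(x_j,\cdot),\qquad
\|f\|_2^2=\sum_j\frac{x_{j+1}-x_{j-1}}2\,f(x_j)^2 .
\]
\end{thm}

The Shannon-type theorem of \cite[Section 4]{GK} is the case in which $\ell_j$ is constant on each half-line. The computation behind Theorem \ref{thm:toy} is known from the theory of equilateral metric graphs \cite{vB,Pa,LP}. We only add its interpretation as a sampling theorem.

\begin{proof}
Use the variable $t=j+(x-x_j)/\ell_j$ on $[x_j,x_{j+1}]$, and let $m=\ell_j$ on $(j,j+1)$. Then $T=\pi^2A_p/\Omega$ is the operator on $L^2(m\,dt)$ with form $\int m\,(F')^2dt$.

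On $\ell^2(w)$ define $(Pc)_j=(\ell_jc_{j+1}+\ell_{j-1}c_{j-1})/(2w_j)$. This operator is self-adjoint, and
\[
\langle(I\pm P)c,c\rangle_w=\tfrac12\sum_j\ell_j(c_j\pm c_{j+1})^2 .
\]
So $\|P\|\le1$, and $-1$ is not an eigenvalue because $\sum w_j=\infty$.

Fix a finitely supported $c$, and let $\nu$ be its spectral measure on $[0,\pi]$ for $\arccos P$. The functional $\mu(F)=\sum w_jc_jF(j)$ is bounded on the form domain of $T$. Let $\sigma$ be its spectral measure for $T$.

For $\kappa>0$, the function $F=(T+\kappa^2)^{-1}\mu$ solves $F''=\kappa^2F$ between the integers, and
\[
\ell_{j-1}F'(j-)-\ell_jF'(j+)=w_jc_j .
\]
In terms of the sequence $a=(F(j))\in\ell^2(w)$, this reads $\frac{2\kappa}{\sinh\kappa}(\cosh\kappa-P)a=c$. By Poisson summation,
\[
\int\frac{d\sigma(\lambda)}{\lambda+\kappa^2}=\langle a,c\rangle_w
=\int\frac{\sinh\kappa\;d\nu(\alpha)}{2\kappa(\cosh\kappa-\cos\alpha)}
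=\sum_{n\in\Z}\int\frac{d\nu(\alpha)}{(\alpha+2\pi n)^2+\kappa^2}.
\]
A measure is determined by its Stieltjes transform. Hence
\[
\Bigl\|\sum_jw_jc_jk(x_j,\cdot)\Bigr\|_2^2=\sigma\bigl([0,\pi^2)\bigr)=\nu\bigl([0,\pi)\bigr)=\sum_jw_jc_j^2,
\]
which proves orthonormality.

If $f\in PW_{[0,\Omega)}(A_p)$ vanishes at all $x_j$, then Wirtinger's inequality on each interval gives $\langle A_pf,f\rangle\ge\Omega\|f\|_2^2$. This forces $f=0$, so the system is complete.
\end{proof}

\section{Uniqueness}\label{sec:un}

Let $\rho$, $q_j$ and $\gamma_j$ be as in Theorem \ref{thm:un}. Put $H_j=A_M+q_j-\Omega$, with forms $h_j$, and $U=q_2-q_1$. The usual Hohenberg--Kohn argument compares the total energies of $\gamma_1$ and $\gamma_2$, which are in general infinite here. The following lemma is a local substitute.

\begin{lem}\label{lem:sum}
For every $\zeta\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:sum}
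\bigl\|(H_1)_+^{1/2}\zeta\gamma_2^{1/2}\bigr\|_{\HS}^2+
\bigl\|(I-\gamma_2)^{1/2}\zeta(H_1)_-^{1/2}\bigr\|_{\HS}^2
\le2\int|\nabla\zeta|_M^2\,\rho\,dx .
\end{equation}
\end{lem}

\begin{proof}
The operators $\zeta\gamma_j^{1/2}$ are Hilbert--Schmidt by \eqref{eq:mercer}. So are $\zeta(H_j)_-^{1/2}$, because $(H_j)_-\le C\gamma_j$. For $\phi=\gamma_2^{1/2}e_n$, formula \eqref{eq:ims} gives
\[
h_1(\zeta\phi)=\langle H_2\phi,\zeta^2\phi\rangle+\int\bigl(|\nabla\zeta|_M^2-U\zeta^2\bigr)\phi^2\,dx .
\]
Sum over an orthonormal basis $(e_n)$ and use \eqref{eq:Hg} and \eqref{eq:mercer}:
\begin{multline*}
\bigl\|(H_1)_+^{1/2}\zeta\gamma_2^{1/2}\bigr\|_{\HS}^2-\bigl\|\gamma_2^{1/2}\zeta(H_1)_-^{1/2}\bigr\|_{\HS}^2+\bigl\|\zeta(H_2)_-^{1/2}\bigr\|_{\HS}^2\\
=\int\bigl(|\nabla\zeta|_M^2-U\zeta^2\bigr)\rho\,dx .
\end{multline*}
Add the same identity with the indices exchanged. The terms with $U$ cancel, because both band limiters have the diagonal $\rho$. Moreover,
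\[
\bigl\|\zeta(H_1)_-^{1/2}\bigr\|_{\HS}^2-\bigl\|\gamma_2^{1/2}\zeta(H_1)_-^{1/2}\bigr\|_{\HS}^2
=\bigl\|(I-\gamma_2)^{1/2}\zeta(H_1)_-^{1/2}\bigr\|_{\HS}^2 .
\]
So the right side of \eqref{eq:sum} equals the left side plus the same nonnegative expression with the indices exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:un}]
We claim that
\begin{equation}\label{eq:zero}
(H_1)_+^{1/2}\gamma_2^{1/2}=0,\qquad (I-\gamma_2)^{1/2}(H_1)_-^{1/2}=0 .
\end{equation}
Fix $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and let $\zeta_R(x)=\zeta(x/R)$. In case (ii), and for $d=1$, the right side of \eqref{eq:sum} for $\zeta_R$ tends to zero as $R\to\infty$. For $d=2$ the same holds for logarithmic cutoffs. In both cases the cutoffs converge strongly to the identity. Since $(H_1)_+^{1/2}$ is closed, \eqref{eq:zero} follows.

In case (iii), let $\Gamma$ be the lattice and $Q$ a fundamental cell. For every operator $X$ we have $\|X\|_{\HS}^2=\sum_{n\in\Gamma}\|Xc_{Q+n}\|_{\HS}^2$. The right side of \eqref{eq:sum} for $\zeta_R$ is $O(R^{d-2})$. Hence some $n_R\in\Gamma\cap B_{R/2}$ contributes only $O(R^{-2})$ to the left side. Translate by $n_R$, and note that $\zeta_R(\cdot+n_R)=1$ on $B_{R/2}$. In the limit, both operators in \eqref{eq:zero} vanish on $L^2(Q)$. By periodicity they vanish everywhere.

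Now \eqref{eq:zero} says that $\gamma_2$ is also a band limiter for $A_M+q_1$. Thus $\gamma_2$ commutes with $H_1$ and $H_2$, and therefore with $U$. For its kernel $k_2$ this means
\[
\bigl(U(x)-U(y)\bigr)k_2(x,y)=0\quad\text{a.e.}
\]
The kernel is positive in a neighborhood of the diagonal, so $U$ is constant.

Finally, $\gamma_1-\gamma_2$ acts in $\ker H_1$ and has zero diagonal. If $\dim\ker H_1\le1$, it is zero.
\end{proof}

\section{Existence}\label{sec:ex}

By \eqref{eq:qrho}, Theorem \ref{thm:ex} asks for a function $W$ such that $\cL-W$ has a band limiter at level $0$ whose kernel with respect to $\rho\,dx$ equals $1$ on the diagonal.

\subsection{A regularized problem on a torus}
Let $\T$ be a flat torus of dimension $d$ in which balls of radius $1$ are embedded. Let $M$ and $\rho$ be defined on $\T$ and satisfy the assumptions of Theorem \ref{thm:ex}. We call a constant \emph{structural} if it depends only on $d$, $\theta$, and upper bounds for $\rho$ and for the Lipschitz constants of $M$ and $\log\rho$. Inner products refer to $\rho\,dx$.

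For $0<\varepsilon\le1$ we replace the sharp spectral cutoff by
\[
f_\varepsilon(\lambda)=e^{\varepsilon/\lambda}\quad(\lambda<0),\qquad f_\varepsilon(\lambda)=0\quad(\lambda\ge0).
\]
This function is continuous, and it is strictly decreasing on $(-\infty,0]$.

For $W\in C(\T)$ let $\lambda_0<\lambda_1\le\dots$ be the eigenvalues of $\cL-W$, with orthonormal eigenfunctions $\phi_j$ and $\phi_0>0$. Define the finite sums
\[
s_W=\sum_jf_\varepsilon(\lambda_j)\phi_j^2,\qquad
\tau_W=\sum_jf_\varepsilon(\lambda_j)\bigl(|\nabla\phi_j|_M^2-\lambda_j\phi_j^2\bigr).
\]
They do not depend on the choice of the eigenfunctions, and $s_W$ is the diagonal of the kernel of $f_\varepsilon(\cL-W)$. The eigenvalue equation gives
\begin{equation}\label{eq:s}
\tfrac12\cL s_W=Ws_W-\tau_W .
\end{equation}
The set $\mathcal U=\{W\in C(\T):\lambda_0<0\}$ is open. We have $s_W>0$ for $W\in\mathcal U$, and $s_W=0$ otherwise. Our aim is to solve $s_W\equiv1$.

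Suppose that $s_W\equiv t$ for a constant $t\in(0,1]$. If there are $N$ negative eigenvalues, set
\[
u=t^{-1/2}\bigl(f_\varepsilon(\lambda_j)^{1/2}\phi_j\bigr)_{j=0}^{N-1}:\T\to\R^N,\qquad
B=\operatorname{diag}(-\lambda_0,\dots,-\lambda_{N-1}).
\]
Then $B\ge0$ and, by \eqref{eq:s},
\begin{equation}\label{eq:pauli}
|u|=1,\qquad \cL u=Wu-Bu,\qquad W=|\nabla u|_M^2+\langle Bu,u\rangle .
\end{equation}
In particular $W\ge0$. For $B=0$ this would be the equation of a harmonic map into the sphere.

\subsection{Fundamental lemmas}
The first lemma carries the weight of the proof. Its constant is independent of $\T$, $\varepsilon$, $t$ and $N$.

\begin{lem}[A priori estimate]\label{lem:main}
Let $d\le6$ and $s_W\equiv t\in(0,1]$. Then
\[
\|B\|+\|u\|_{C^{1,1/2}}+\|W\|_{C^{1/2}}\le C
\]
with a structural constant $C$.
\end{lem}

It is proved in Section \ref{sec:est}.

\begin{lem}[Compactness]\label{lem:comp}
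The maps $W\mapsto s_W$ and $W\mapsto\tau_W$ are continuous on $C(\T)$. They send bounded sets to bounded subsets of $C^{1/2}(\T)$.
\end{lem}

\begin{proof}
Let $\|W\|_\infty\le R$, and let $N_R$ be the number of eigenvalues of $\cL$ in $[0,R]$. Only the first $N_R$ eigenfunctions of $\cL-W$ contribute to $s_W$ and $\tau_W$. Their eigenvalues lie in $[-R,2R]$. By the local boundedness of weak solutions \cite[Ch.~8]{GT} and \eqref{eq:sch}, these eigenfunctions are bounded in $C^{1,1/2}$. This proves the second assertion.

If $W_n\to W$ uniformly, then the eigenvalues converge. Every subsequence has a further subsequence along which the first $N_R$ eigenfunctions converge in $C^1$, and the limits are orthonormal eigenfunctions of $\cL-W$. This proves continuity.
\end{proof}

\begin{lem}[Injectivity]\label{lem:inj}
For $W\in\mathcal U$ let
\[
\mathcal G(W)=W-\frac{\tau_W}{s_W}+\log s_W=\frac{\cL s_W}{2s_W}+\log s_W .
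\]
Then $\mathcal G:\mathcal U\to C(\T)$ is injective. For a constant $t>0$ we have $\mathcal G(W)=\log t$ if and only if $s_W\equiv t$.
\end{lem}

\begin{proof}
Suppose that two positive $C^1$ functions $s_1,s_2$ give the same value of $\cL s/(2s)+\log s$. Their quotient $g=s_1/s_2$ is a weak solution of
\[
-\dv(\rho s_2^2M\nabla g)=\rho\,(s_2\cL s_1-s_1\cL s_2)=-2\rho s_1s_2\log g .
\]
Testing with $\log g$ makes the left side nonnegative and the right side nonpositive. Hence $g\equiv1$. This proves the second assertion, and it shows that $\mathcal G(W)$ determines $s_W$.

It remains to show that $s_W$ determines $W$. Let $(\lambda_j,\phi_j)$ and $(\mu_k,\psi_k)$ be the eigenpairs for $W_1,W_2\in\mathcal U$. Since $W_2-W_1=(\cL-W_1)-(\cL-W_2)$,
\[
\int(W_2-W_1)(s_{W_2}-s_{W_1})\rho\,dx
=\sum_{j,k}(\lambda_j-\mu_k)\bigl(f_\varepsilon(\mu_k)-f_\varepsilon(\lambda_j)\bigr)\langle\phi_j,\psi_k\rangle^2 .
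\]
All terms on the right are nonnegative, so they all vanish if $s_{W_1}=s_{W_2}$. Since $\lambda_0<0$, this gives $\langle\phi_0,\psi_k\rangle=0$ whenever $\mu_k\ne\lambda_0$. Thus $(\cL-W_2)\phi_0=\lambda_0\phi_0=(\cL-W_1)\phi_0$. As $\phi_0>0$, we get $W_1=W_2$.
\end{proof}

\begin{prop}\label{prop:torus}
If $d\le6$, there is exactly one $W\in C(\T)$ with $s_W\equiv1$.
\end{prop}

\begin{proof}
Uniqueness is contained in Lemma \ref{lem:inj}. Let $J$ be the set of $t\in(0,1]$ for which $s_W\equiv t$ has a solution.

If $W=c$ is a small positive constant, then $-c$ is the only negative eigenvalue, and $s_W\equiv f_\varepsilon(-c)/\int_\T\rho$. This value tends to $0$ with $c$, so $J$ is not empty. By Lemmas \ref{lem:main} and \ref{lem:comp} and the Arzel\`a--Ascoli theorem, $J$ is closed in $(0,1]$.

We now use Schauder's theorem on invariance of domain \cite{GD}: an injective map from an open subset of a Banach space into that space is open, provided it differs from the identity by a continuous compact map. By Lemmas \ref{lem:comp} and \ref{lem:inj}, this applies to $\mathcal G$ on a small ball around any point of $\mathcal U$. Hence $\mathcal G(\mathcal U)$ is open, and $J=\{t\in(0,1]:\log t\in\mathcal G(\mathcal U)\}$ is open in $(0,1]$. Therefore $1\in J$.
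\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}

\emph{Step 1: Approximation.} Let $\pi_n:\R^d\to[-n,n]^d$ be the map obtained by repeated reflection in the faces of the cube. It is $1$-Lipschitz and $4n\Z^d$-periodic, and it fixes the cube. The functions $M\circ\pi_n$ and $\rho\circ\pi_n$ define an operator $\cL_n$ on $\T_n=\R^d/4n\Z^d$, with structural constants independent of $n$.

Proposition \ref{prop:torus} with $\varepsilon=1/n$ yields $W_n$ and $u_n$. The operator $\gamma_n=f_{1/n}(\cL_n-W_n)$ has the kernel $K_n(x,y)=\langle u_n(x),u_n(y)\rangle$. By Lemma \ref{lem:main} we may pass to a subsequence along which $W_n\to W$ and $K_n\to K$ locally uniformly. Then $W\ge0$, $\|W\|_{C^{1/2}}\le C$, $K$ is continuous, and $K(x,x)=1$.

For large $n$ we regard $\psi\in C_c(\R^d)$ as a function on $\T_n$. Then
\[
\iint K(x,y)\psi(x)\psi(y)\rho(x)\rho(y)\,dx\,dy=\lim_n\langle\gamma_n\psi,\psi\rangle\in\bigl[0,\|\psi\|^2\bigr].
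\]
So $K$ is the kernel of an operator $\gamma$ on $L^2(\R^d,\rho\,dx)$ with $0\le\gamma\le I$.

\emph{Step 2: Convergence of the spectral measures.} Let $\nu_n$ and $\nu$ be the spectral measures of $\psi$ for $\cL_n-W_n$ and $\cL-W$. They are supported in $[-C,\infty)$ and have the same mass.

For $z\ge C+1$, the functions $g_n=(\cL_n-W_n+z)^{-1}\psi$ satisfy
\[
\int_{[-n,n]^d}\bigl(|\nabla g_n|_M^2+g_n^2\bigr)\rho\,dx\le\|\psi\|^2 .
\]
Every weak limit $g$ in $H^1_{\rm loc}$ therefore belongs to the form domain of $\cL$. It solves $(\cL-W+z)g=\psi$ when tested with compactly supported functions, and these are dense in the form domain. Hence $g=(\cL-W+z)^{-1}\psi$.

Pairing with $\psi$, we see that the Stieltjes transforms of $\nu_n$ converge to that of $\nu$ on a half-line. Since the masses agree, $\nu_n\to\nu$ weakly.

\emph{Step 3: The limit is a band limiter.} For $\delta>0$,
\[
e^{-1/(n\delta)}\,\nu_n\bigl((-\infty,-\delta)\bigr)\le\langle\gamma_n\psi,\psi\rangle\le\nu_n\bigl((-\infty,0]\bigr).
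\]
The first set is open and the second is closed. Letting $n\to\infty$ and then $\delta\to0$, we obtain
\[
\nu\bigl((-\infty,0)\bigr)\le\langle\gamma\psi,\psi\rangle\le\nu\bigl((-\infty,0]\bigr).
\]
Thus $\gamma$ is a band limiter for $\cL-W$ at level $0$, as required.

\emph{Step 4: Smooth and periodic data.} Let $M$ and $\rho$ be smooth. By \eqref{eq:pauli}, a local $C^{k,1/2}$ bound for $u_n$ gives a local $C^{k-1,1/2}$ bound for $W_n$. The Schauder estimates then give a local $C^{k+1,1/2}$ bound for $u_n$. These bounds are uniform for large $n$, so $W$ is smooth.

If $M$ and $\rho$ are invariant under a lattice $\Gamma$ of full rank, use the tori $\R^d/n\Gamma$ with the unchanged coefficients. By the uniqueness in Proposition \ref{prop:torus}, $W_n$ and $\gamma_n$ are $\Gamma$-invariant. So are their limits. \qed

\section{Harmonic maps and the a priori estimate}\label{sec:est}

It remains to prove Lemma \ref{lem:main}. We begin with the bottom of the spectrum. This step is valid in every dimension.

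\begin{lem}\label{lem:bottom}
If $s_W\equiv t\in(0,1]$, then $\|B\|=-\lambda_0\le C_0$ with a structural constant $C_0$. Consequently, for all $\psi\in H^1(\T)$,
\begin{equation}\label{eq:stab0}
\int W\psi^2\rho\,dx\le\int\bigl(|\nabla\psi|_M^2+C_0\psi^2\bigr)\rho\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be the form of $\cL-W$. Choose a structural radius $r\le1$ such that every ball of radius $r$ has measure at most $1/6$ with respect to $\rho\,dx$. If $\psi$ is supported in such a ball, then $|u|=1$ and the Cauchy--Schwarz inequality give
\[
\langle f_\varepsilon(\cL-W)\psi,\psi\rangle=t\,\Bigl|\int u\,\psi\,\rho\,dx\Bigr|^2\le\tfrac16\|\psi\|^2 .
\]
Since $f_\varepsilon(\lambda)\ge1/3$ for $\lambda\le-1$, we have $\lambda\ge-1-3\|B\|f_\varepsilon(\lambda)$ on the spectrum. Therefore
\[
h(\psi)\ge-\bigl(1+\tfrac12\|B\|\bigr)\|\psi\|^2 .
\]

Take Lipschitz functions $\chi_i$, supported in balls of radius $r$, with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|_M^2\le Cr^{-2}$. Summing \eqref{eq:ims} for the functions $\chi_i\phi_0$, we find
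\[
-\|B\|=\sum_ih(\chi_i\phi_0)-\int\sum_i|\nabla\chi_i|_M^2\,\phi_0^2\,\rho\,dx
\ge-1-\tfrac12\|B\|-Cr^{-2}.
\]
Hence $\|B\|\le2+2Cr^{-2}$.
\end{proof}

\begin{lem}[Liouville theorem]\label{lem:liou}
Let $d\le6$. Let $v$ be a smooth map from $\R^d$ to the unit sphere of a real Hilbert space, and put $e=|\nabla v|^2$. Assume that $-\Delta v=ev$ and
\begin{equation}\label{eq:stab}
\int e\,\psi^2\,dx\le\int|\nabla\psi|^2\,dx
\end{equation}
for all compactly supported Lipschitz functions $\psi$. Then $v$ is constant.
\end{lem}

\begin{proof}
For $d\le2$ there are cutoffs $\psi\to1$ with $\int|\nabla\psi|^2\to0$, and so $e=0$. Let $3\le d\le6$. We write $r=|x|$, and we let $e_\tau=e-|\partial_rv|^2$ be the tangential part of the energy density. A standard cutoff in \eqref{eq:stab} gives
\begin{equation}\label{eq:growth}
E(R):=\int_{B_R}e\,dx\le CR^{d-2}.
\end{equation}

\emph{Step 1: The angular derivatives.} Let $T=(T_{ij})_{i<j}$ with $T_{ij}=x_i\partial_jv-x_j\partial_iv$. Then $|T|^2=r^2e_\tau$ and $\langle T_{ij},v\rangle=0$. Rotations commute with $\Delta$, so $\Delta T_{ij}+eT_{ij}$ is a multiple of $v$. Hence
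\[
\tfrac12\Delta|T|^2=|\nabla T|^2-e|T|^2 .
\]
Insert $\psi=|T|\eta$ into \eqref{eq:stab}, where $\eta$ is Lipschitz with compact support, and integrate the mixed term by parts. The terms with $e$ cancel, and we obtain
\begin{equation}\label{eq:T}
\int\bigl(|\nabla T|^2-|\nabla|T||^2\bigr)\eta^2\,dx\le\int|T|^2|\nabla\eta|^2\,dx .
\end{equation}

Where $T\neq0$, the bracket is the squared norm of the part of $\nabla T$ orthogonal to $T$. To estimate it at a given point, rotate the coordinates so that $x=(0,\dots,0,r)$. At this point we find two mutually orthogonal contributions.

For $i<j<d$ we have $T_{ij}=0$ and $\partial_kT_{ij}=\delta_{ki}\partial_jv-\delta_{kj}\partial_iv$. These components contribute
\[
\sum_{i<j<d}\bigl(|\partial_iv|^2+|\partial_jv|^2\bigr)=(d-2)e_\tau .
\]
For $i<d$ we have $T_{id}=-r\partial_iv$, and so $\langle\partial_iT_{id},v\rangle=-\langle T_{id},\partial_iv\rangle=r|\partial_iv|^2$. These components in the direction of $v$ contribute
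\[
r^2\sum_{i<d}|\partial_iv|^4\ge \frac{r^2e_\tau^2}{d-1}.
\]
Where $T=0$ and $x\ne0$, we have $e_\tau=0$, and the bracket is nonnegative. Thus \eqref{eq:T} implies
\begin{equation}\label{eq:key}
\int\Bigl((d-2)e_\tau+\frac{r^2e_\tau^2}{d-1}\Bigr)\eta^2\,dx\le\int r^2e_\tau|\nabla\eta|^2\,dx .
\end{equation}

\emph{Step 2: Decay of the tangential energy.} Put $a=(d-2)/2>0$. The assumption $d\le6$ is equivalent to $a^2\le d-2$. For $R>1$ choose
\[
\eta=\bigl(\min(1,r^{-a})-R^{-a}\bigr)_+ .
\]
Its gradient is supported in $1\le r\le R$, and there
\[
r^2|\nabla\eta|^2=a^2r^{-2a}\le(d-2)\bigl(\eta^2+2r^{-a}R^{-a}\bigr).
\]
By \eqref{eq:key}, and by \eqref{eq:growth} on dyadic shells,
\[
\int r^2e_\tau^2\,\eta^2\,dx\le CR^{-a}\int_{1<r<R}e\,r^{-a}\,dx\le C' .
\]
Letting $R\to\infty$, we get $\int_{r>1}r^{4-d}e_\tau^2\,dx<\infty$. The Cauchy--Schwarz inequality now shows that
\begin{equation}\label{eq:decay}
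R^{2-d}\int_{R<r<2R}e_\tau\,dx\longrightarrow0\qquad(R\to\infty).
\end{equation}

\emph{Step 3: Monotonicity.} The tensor $e\,\delta_{ij}-2\langle\partial_iv,\partial_jv\rangle$ is divergence free, because $\langle\Delta v,\partial_jv\rangle=0$. Contracting it with $x$ and integrating over $B_R$ gives
\[
(d-2)E(R)=R\int_{\partial B_R}\bigl(e-2|\partial_rv|^2\bigr)\le R\int_{\partial B_R}e_\tau\le R\,E'(R).
\]
Hence $R^{2-d}E(R)$ is nondecreasing. Integrating the first inequality from $R$ to $2R$ yields
\[
(d-2)(\log2)\,E(R)\le\int_{R<r<2R}e_\tau\,dx .
\]
By \eqref{eq:decay}, the nondecreasing function $R^{2-d}E(R)$ tends to zero at infinity. So $E\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
It suffices to bound $|\nabla u|_M$ by a structural constant. Indeed, \eqref{eq:pauli} and Lemma \ref{lem:bottom} then bound $W$ and $\cL u$. Estimate \eqref{eq:sch} bounds $u$ in $C^{1,1/2}$, and \eqref{eq:pauli} in turn bounds $W$ in $C^{1/2}$.

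Suppose that there is no such bound. Then there are data $\T_n,M_n,\rho_n,\varepsilon_n,t_n$ with the same structural constants, and solutions $u_n:\T_n\to\R^{N_n}$, for which $m_n=\max|\nabla u_n|_{M_n}\to\infty$. Let the maximum be attained at $x_n$.

\emph{Rescaling.} Put $S_n=M_n(x_n)^{1/2}$ and $x=x_n+m_n^{-1}S_ny$, and define on $\R^d$
\[
v_n(y)=u_n(x),\qquad \widetilde M_n(y)=S_n^{-1}M_n(x)S_n^{-1},\qquad \tilde\rho_n(y)=\frac{\rho_n(x)}{\rho_n(x_n)} .
\]
Then $\widetilde M_n\to I$ and $\tilde\rho_n\to1$ locally in the Lipschitz norm. The function $e_n=|\nabla v_n|^2_{\widetilde M_n}$ satisfies $e_n\le e_n(0)=1$. By \eqref{eq:pauli} and Lemma \ref{lem:bottom},
\begin{equation}\label{eq:resc}
-\tilde\rho_n^{-1}\dv\bigl(\tilde\rho_n\widetilde M_n\nabla v_n\bigr)=e_nv_n+F_n,\qquad |F_n|\le2C_0m_n^{-2}.
\end{equation}
Let $\psi$ be Lipschitz with compact support. For large $n$ its rescaled support embeds in $\T_n$. Since $W_n\ge|\nabla u_n|_{M_n}^2$, inequality \eqref{eq:stab0} gives
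\begin{equation}\label{eq:resc2}
\int e_n\psi^2\tilde\rho_n\,dy\le\int\bigl(|\nabla\psi|_{\widetilde M_n}^2+C_0m_n^{-2}\psi^2\bigr)\tilde\rho_n\,dy .
\end{equation}

\emph{Compactness.} By \eqref{eq:resc} and \eqref{eq:sch}, the maps $v_n$ are locally bounded in $C^{1,1/2}$. The dimensions $N_n$ may be unbounded, so we choose coordinates in the targets with some care. Let $(y_k)$ be a dense sequence in $\R^d$. By the Gram--Schmidt process we can embed $\R^{N_n}$ isometrically into $\ell^2$ so that, for every $k$, the vector $v_n(y_k)$ lies in the span of the first $k$ basis vectors.

Along a diagonal subsequence, $v_n(y_k)$ then converges in norm for every $k$. By equicontinuity, $v_n$ converges locally uniformly to a map $v:\R^d\to\ell^2$. The $C^{1,1/2}$ bound upgrades this to local convergence in $C^1$.

\emph{The limit.} We have $|v|=1$ and $|\nabla v(0)|=1$. By \eqref{eq:resc}, $v$ is a weak solution of $-\Delta v=|\nabla v|^2v$. It belongs to $C^{1,1/2}_{\rm loc}$, so it is smooth by the Schauder estimates. By \eqref{eq:resc2} it satisfies \eqref{eq:stab}. This contradicts Lemma \ref{lem:liou}.
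\end{proof}

\begin{rem}
The restriction $d\le6$ enters only through Lemma \ref{lem:liou}, and that lemma is false for $d\ge7$. In these dimensions there are nonconstant harmonic maps from $\R^d$ into an open hemisphere \cite{JK}. One of their components is a positive solution of $-\Delta g=eg$, which implies \eqref{eq:stab}.
\end{rem}

\section{Summary and outlook}

In dimensions up to six, the local Nyquist rate of a space of variable bandwidth can be prescribed at every point. For densities bounded below, the only condition is the regularity that a bounded potential imposes. In dimensions one and two the rate also determines the operator up to a constant. The following questions are not settled here.

(a) Does Corollary \ref{cor:char} hold for $d\ge7$? Our proof breaks down there, but we have no counterexample.

(b) For $d\ge3$ we prove uniqueness only for integrable densities and within the periodic class. We do not know whether a constant Nyquist density on $\R^3$ forces a bounded potential for $-\Delta$ to be constant.

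(c) Apart from Theorem \ref{thm:toy}, we adjust a potential. Which densities can be obtained by varying only $p$ in $-(pf')'$?

(d) The bound for $W$ comes from a compactness argument and is not explicit. An effective bound would be useful for computation.

(e) Corollary \ref{cor:ks} requires a global Lipschitz bound for $\log\rho$. We make no claim that the ground state density of every molecule satisfies one. It would be interesting to know which weaker assumptions at infinity suffice.

\begin{thebibliography}{99}

\bibitem{vB} J. von Below, \emph{A characteristic equation associated to an eigenvalue problem on $c^2$-networks}, Linear Algebra Appl. 71 (1985).

\bibitem{BvV} M. Bownik and J. T. van Velthoven, \emph{Riesz sequences near the critical density}, arXiv:2609.21589.

\bibitem{Co} T. Carvalho Corso, \emph{$v$-representability and Hohenberg--Kohn theorem for non-interacting Schr\"odinger operators with distributional potentials in the one-dimensional torus}, J. Phys. A 58 (2025).

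\bibitem{CGK} M. J. Celiz, K. Gr\"ochenig and A. Klotz, \emph{Spectral subspaces of Sturm--Liouville operators and variable bandwidth}, arXiv:2304.07811.

\bibitem{CCR} J. T. Chayes, L. Chayes and M. B. Ruskai, \emph{Density functional approach to quantum lattice systems}, J. Stat. Phys. 38 (1985).

\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{EE} H. Englisch and R. Englisch, \emph{Hohenberg--Kohn theorem and non-$V$-representable densities}, Physica A 121 (1983).

\bibitem{FGHKR} H. F\"uhr, K. Gr\"ochenig, A. Haimi, A. Klotz and J. L. Romero, \emph{Density of sampling and interpolation in reproducing kernel Hilbert spaces}, J. London Math. Soc. 96 (2017).

\bibitem{Ga} L. Garrigue, \emph{Building Kohn--Sham potentials for ground and excited states}, Arch. Ration. Mech. Anal. 245 (2022).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

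\bibitem{GD} A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, 2003.

\bibitem{GK} K. Gr\"ochenig and A. Klotz, \emph{What is variable bandwidth?}, Comm. Pure Appl. Math. 70 (2017).

\bibitem{GK2} K. Gr\"ochenig and A. Klotz, \emph{Necessary density conditions for sampling and interpolation in spectral subspaces of elliptic differential operators}, arXiv:2108.11152.

\bibitem{HK} P. Hohenberg and W. Kohn, \emph{Inhomogeneous electron gas}, Phys. Rev. 136 (1964).

\bibitem{JK} W. J\"ager and H. Kaul, \emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. 343 (1983).

\bibitem{KS} M. Karpukhin and D. Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, Invent. Math. 236 (2024).

\bibitem{KSh} W. Kohn and L. J. Sham, \emph{Self-consistent equations including exchange and correlation effects}, Phys. Rev. 140 (1965).

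\bibitem{Ku} P. Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. 53 (2016).

\bibitem{La} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967).

\bibitem{LP} D. Lenz and K. Pankrashkin, \emph{New relations between discrete and continuous transition operators on (metric) graphs}, Integral Equations Operator Theory 84 (2016).

\bibitem{LO} M. Levy and H. Ou-Yang, \emph{Exact properties of the Pauli potential for the square root of the electron density and the kinetic energy functional}, Phys. Rev. A 38 (1988).

\bibitem{LLS} M. Lewin, E. H. Lieb and R. Seiringer, \emph{Universal functionals in density functional theory}, in: Density Functional Theory (E. Canc\`es and G. Friesecke, eds.), Springer, 2023.

\bibitem{Li} E. H. Lieb, \emph{Density functionals for Coulomb systems}, Int. J. Quantum Chem. 24 (1983).

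\bibitem{Pa} K. Pankrashkin, \emph{Unitary dimension reduction for a class of self-adjoint extensions with applications to graph-like structures}, J. Math. Anal. Appl. 396 (2012).

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. 78 (1984).

\bibitem{Su} S. M. Sutter, M. Penz, M. Ruggenthaler, R. van Leeuwen and K. J. H. Giesbertz, \emph{Solution of the $v$-representability problem on a one-dimensional torus}, J. Phys. A 57 (2024).

\bibitem{Vi} D. Vinokurov, \emph{Maximizing higher eigenvalues in dimensions three and higher}, preprint, 2025.

\end{thebibliography}

\end{document}
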